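\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\e}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\XX}{\mathcal{X}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}

\title[A short proof of Gevrey estimates for parabolic manifolds]{A short proof of the Gevrey estimates for one dimensional parabolic invariant manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
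Baldom\'a, Fontich and Mart\'{\i}n showed that the invariant curves of an analytic map
tangent to a parabolic direction have Gevrey parameterizations of an explicit order.
We give a short proof of their theorem, both for the formal series and for its realization
on a sector. The bound on the coefficients follows from one quadratic inequality for a
truncated majorant, and the realization from one contraction argument.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be an analytic map with a fixed point at the origin, and suppose that $1$ is an
eigenvalue of $DF(0)$. An invariant curve tangent to a corresponding eigenvector is called
\emph{parabolic}. In the parameterization method~\cite{CFL03}, such a curve is sought as the
image of a map $K$ of one variable which, together with the internal dynamics $R$, solves the
\emph{invariance equation}
\begin{equation}\label{inv}
F\circ K=K\circ R .
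\end{equation}
The power series solutions of~\eqref{inv} may diverge. This raises two questions: how fast
their coefficients grow, and how well they approximate a true solution.

The existence of parabolic curves was studied by McGehee~\cite{McG73}, by Hakim~\cite{Hak98}
in the complex setting, and with the parameterization method in~\cite{BFLM07}. Baldom\'a and
Haro~\cite{BH08} answered both questions with Gevrey estimates when the eigenvalue $1$ is
simple. Baldom\'a, Fontich and Mart\'{\i}n~\cite{BFM17} allowed any multiplicity. They found a
Gevrey order $\gamma$ that depends on the leading nonlinear terms, showed by examples that it
is optimal, and applied the result to the restricted three body problem. Related results include
the summability theorem of L\'opez-Hernanz~\cite{LH12} for planar maps tangent to the identity,
the stable manifolds asymptotic to formal curves of~\cite{LRSV}, and the Gevrey normalization
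of one-resonant maps by Chatal and Stolovitch~\cite{CS26}.

Here we reprove the main result of~\cite{BFM17}, that is, its Theorems~3.1 and~3.3.
The original proof expands the coefficients of $K$ by the Fa\`a di Bruno formula, changes
coordinates, rescales, and then estimates eight families of terms with the help of
combinatorial inequalities for sums of products of factorials. None of these steps is needed. We truncate the
series at order $n$ and measure it with the majorant norm of radius $r=\e n^{-\gamma}$. At that
radius composition with $R$ is a small perturbation, and the norm of the truncation satisfies a
quadratic inequality with constants independent of $n$. This treats all the cases of the theorem
at once.

For the true solution we keep the plan of~\cite{BH08,BFM17}, which is to correct a
Borel--Ritt realization of the series by an exponentially small function. We carry it out in a
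variable in which $R$ is almost a translation, so that the iterates of $R$ never have to be
estimated. The argument also covers some wide sectors which belong to the statement
in~\cite{BFM17} but on which an estimate used there fails; see Section~\ref{sec:example}.

The tools are classical. The use of a Banach algebra of series to control nonlinear terms is a
form of Cauchy's method of majorants, and Malgrange~\cite{Mal89} used it to obtain Gevrey bounds.
Tying the radius to the order of truncation is customary for normal forms with exponentially
small remainder; see for instance~\cite{IL05}. Inverting a difference operator by integration
along adapted paths is standard in the theory of analytic difference equations~\cite{Imm84},
and the summation kernel we use is N\"orlund's~\cite{Nor24}. Apart from elementary complex
analysis and the contraction principle, the only result quoted without proof is the Gevrey
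version of the Borel--Ritt theorem.

The paper is organized as follows. Section~\ref{sec:notation} describes the maps,
Section~\ref{sec:main} contains the statements, and Section~\ref{sec:example} gives the example
just mentioned. The formal solution is constructed in Section~\ref{sec:formal} and estimated in
Section~\ref{sec:gevrey}. The true solution is obtained in Section~\ref{sec:existence}.

\section{Set up and notation}\label{sec:notation}

Let $d,d'\ge0$ and $e_1=(1,0,0)^\top\in\R\times\R^d\times\R^{d'}$. Throughout, $F$ is a real
analytic map, defined near the origin of this space, of the form
\begin{equation}\label{system}
F\begin{pmatrix}x\\y\\z\end{pmatrix}=
\begin{pmatrix}
x-ax^N+f_N(x,y,z)+f_{\ge N+1}(x,y,z)\\
y+x^{M-1}(B_1y+B_2z)+g_M(x,y,z)+g_{\ge M+1}(x,y,z)\\
Cz+h_{\ge2}(x,y,z)
\end{pmatrix},
\end{equation}
where
\begin{itemize}
\item $N,M\ge2$ are integers, $a\ne0$ and $1\notin\Spec C$;
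\item $f_N$ and $g_M$ are homogeneous polynomials of degrees $N$ and $M$, with
$f_N(e_1)=0$, $g_M(e_1)=0$ and $Dg_M(e_1)=0$;
\item a subscript $\ge j$ marks a function of order at least $j$ at the origin.
\end{itemize}
We keep the name $F$ for the holomorphic extension, and we set
\[
\alpha=\frac1{N-1},\qquad \gamma=\frac1k,\qquad
k=\begin{cases}N-1,& M\ge N,\\ N-M,& M<N.\end{cases}
\]

Vectors carry the maximum norm and matrices the associated operator norm. Superscripts $x,y,z$
denote components, and $[u]_j$ is the coefficient of $t^j$ in a series $u$. The letter $\kappa$
stands for positive constants, possibly different at each occurrence, that never depend on the
indices $l,n$ or on the parameters $r,\omega$ introduced below.

A series $\hat K=\sum K_nt^n$ is \emph{$\gamma$-Gevrey} if $\|K_n\|\le c_1c_2^n\,n!^\gamma$
for some $c_1,c_2>0$ and all $n$. We write $K_{<n}(t)=\sum_{j<n}K_jt^j$. A function $K$,
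holomorphic on the sector
\[
S(\beta,\rho)=\{t\in\C:\ 0<|t|<\rho,\ |\arg t|<\beta/2\},
\]
is \emph{$\gamma$-Gevrey asymptotic} to $\hat K$ if, whenever $\bar\beta<\beta$ and
$\bar\rho<\rho$, there are $c_1,c_2>0$ with
\begin{equation}\label{asym}
\|K(t)-K_{<n}(t)\|\le c_1c_2^n\,n!^\gamma|t|^n,\qquad n\ge1,\quad t\in S(\bar\beta,\bar\rho).
\end{equation}

By a \emph{formal solution} we mean a pair
\[
\hat K(t)=te_1+\sum_{n\ge2}K_nt^n,\qquad R(t)=t-at^N+bt^{2N-1},
\]
with real coefficients, that satisfies~\eqref{inv} as an identity of power series.

\section{Main results}\label{sec:main}

The first statement is~\cite[Theorem~3.1]{BFM17}.

\begin{theorem}\label{thm:formal}
Let $F$ be as in~\eqref{system}. Suppose that
\begin{itemize}
\item $B_1$ is invertible, if $M<N$;
\item $B_1+la\,\Id$ is invertible for every integer $l\ge2$, if $M=N$.
\end{itemize}
Then formal solutions exist for exactly one value of $b$. For this value and each $c\in\R$
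there is exactly one formal solution with $K_N^x=c$, and its series $\hat K$ is
$\gamma$-Gevrey.
\end{theorem}

Existence and uniqueness are proved in Proposition~\ref{prop:formal} and the Gevrey bound in
Proposition~\ref{prop:gevrey}. The second statement is~\cite[Theorem~3.3]{BFM17}.

\begin{theorem}\label{thm:true}
Let $F$ be as in~\eqref{system}, with $a>0$, and let $(\hat K,R)$ be a formal solution.
Suppose that
\begin{itemize}
\item $\Spec C\subset\{|\mu|\ge1\}$, if $M\ge N$;
\item $\Spec C\subset\{|\mu|>1\}$ and $\Spec B_1\subset\{\Re\mu>0\}$, if $M<N$.
\end{itemize}
Then for each $\beta\in(0,\alpha\pi)$ there are $\rho>0$ and a holomorphic function $K$ on
$S(\beta,\rho)$, real on $(0,\rho)$, which solves~\eqref{inv} and is $\gamma$-Gevrey
asymptotic to $\hat K$. In particular, $K$ extends to a $C^\infty$ function on $[0,\rho)$.
\end{theorem}

Its proof occupies Section~\ref{sec:existence}. We do not revisit the complementary results
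of~\cite{BFM17} on uniqueness of the manifold, optimality and celestial mechanics.

\section{An example}\label{sec:example}

The following map shows why the case $M<N$ of Theorem~\ref{thm:true} needs some care. Take
$N=3$, $M=2$, $d=2$, $d'=0$ and
\[
F(x,y)=\big(x-x^3,\ y+xB_1y+g_{\ge3}(x,y)\big),\qquad
B_1=\begin{pmatrix}1&-2\\2&1\end{pmatrix}.
\]
The eigenvalues of $B_1$ are $1\pm2i$, so the theorem applies with any $\beta<\pi/2$. On a ray
with $\arctan(1/2)<\arg t<\pi/4$ we have $\Re((1+2i)t)<0$. Hence, for small $t$ on that ray, the
inverse of $\Id+tB_1+\OO(t^2)$ has spectral radius larger than one.

In~\cite[Section~7.2]{BFM17} (we refer to the arXiv version) the linearized equation is solved
by summing along the orbits of $R$, and the sum is bounded using a norm in which these inverses
do not expand. In the example no such norm exists when $\beta$ is close to $\pi/2$. The theorem
is nevertheless true as stated: in Lemma~\ref{lem:linear} we replace the sum by an integral along
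a ray chosen according to the eigenvalue.

\section{Formal parameterization of the manifold}\label{sec:formal}

We first write~\eqref{inv} in a form that is the same for all $M$ and $N$. Put
$L=\min\{M,N\}$ and
\[
\hat K(t)=t\big(e_1+\xi(t)\big),\qquad \xi(t)=\sum_{l\ge2}K_lt^{l-1},\qquad
T(t)=\diag\big(t^N,\ t^L\Id_d,\ t\,\Id_{d'}\big).
\]
We subtract $\hat K$ from both sides of~\eqref{inv} and multiply by $T^{-1}$.

The components of $F-\Id$ have orders at least $N$, $L$ and $1$. Therefore the left hand side
becomes a holomorphic function of $(t,\xi)$ near $(0,0)$, and~\eqref{system} gives
\[
T(t)^{-1}(F-\Id)\big(t(e_1+\xi)\big)=-ae_1+Q\xi+\NN(t,\xi),\qquad
\NN=\OO(|t|+\|\xi\|^2),
\]
where $Q$ is a constant block upper triangular matrix. Its diagonal blocks are $-Na$, then $B_1$
(if $M\le N$) or $0$ (if $M>N$), and then $C-\Id$.

The right hand side becomes $\sum_{l\ge1}t^{l-1}q_l(t)\Lambda(t)K_l$, where
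\begin{align*}
q_l(t)&=\frac{(1-at^{N-1}+bt^{2N-2})^l-1}{t^{N-1}}=-al+\OO(t^{N-1}),\\
\Lambda(t)&=t^NT(t)^{-1}=\diag\big(1,\ t^{N-L}\Id_d,\ t^{N-1}\Id_{d'}\big).
\end{align*}
The term with $l=1$ is $(-a+bt^{N-1})e_1$. Let $P=\Lambda(0)$. Then $\Lambda-P=\OO(t^k)$, which
is how the Gevrey order $1/k$ arises. Define
\begin{equation}\label{QV}
Q_l=Q+alP,\qquad V_l=q_l\Lambda+alP=(q_l+al)P+q_l(\Lambda-P),
\end{equation}
and note that $V_l(0)=0$. The constant terms $-ae_1$ on the two sides cancel. Comparing the
coefficients of $t^{n-1}$, we find that~\eqref{inv} is equivalent to
\begin{equation}\label{rec}
Q_nK_n=\delta_{n,N}\,be_1-\big[\NN(t,\xi(t))\big]_{n-1}+\sum_{l=2}^{n-1}[V_l]_{n-l}K_l,
\qquad n\ge2,
\end{equation}
with $\delta_{n,N}$ the Kronecker symbol. The matrix $Q_n$ is block upper triangular, its
off-diagonal blocks do not depend on $n$, and its diagonal blocks are
\begin{equation}\label{blocks}
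a(n-N),\qquad
\left\{\begin{array}{ll}B_1,&M<N\\ B_1+na\,\Id,&M=N\\ na\,\Id,&M>N\end{array}\right\},
\qquad C-\Id .
\end{equation}

\begin{proposition}\label{prop:formal}
Under the hypotheses of Theorem~\ref{thm:formal}, the system~\eqref{rec} is solvable for exactly
one $b$, and its solution is then determined by $K_N^x$, which is arbitrary.
\end{proposition}

\begin{proof}
Since $\xi(0)=0$ and $\NN=\OO(|t|+\|\xi\|^2)$, the right hand side of~\eqref{rec} involves only
$b$ and $K_2,\dots,K_{n-1}$. As $b$ first enters $q_l$ at order $t^{N-1}$, the last sum does not
involve $b$ when $n\le N$. By~\eqref{blocks}, $Q_n$ is invertible for $n\ne N$, so
$K_2,\dots,K_{N-1}$ are determined independently of $b$. For $n=N$ the first column of $Q_N$ is
zero. The last two block rows then determine $K_N^y$ and $K_N^z$, the first row determines $b$,
and $K_N^x$ remains free. Once it is chosen, \eqref{rec} determines $K_n$ for all $n>N$.
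\end{proof}

\section{Gevrey estimates}\label{sec:gevrey}

In this section we only assume that $B_1$ is invertible if $M<N$. For a polynomial or series $u$
with scalar, vector or matrix coefficients, let
\[
|u|_r=\sum_{j\ge0}\|[u]_j\|\,r^j,\qquad 0<r\le1 .
\]
This norm is submultiplicative. Each ingredient of~\eqref{rec} has a simple bound.

\begin{lemma}\label{lem:bounds}
There are $n_0\ge N$ and $\delta_0\in(0,1]$ such that
\begin{enumerate}
\item[(i)] $\|Q_n^{-1}\|\le\kappa$ and $\|Q_n^{-1}P\|\le\kappa/n$, if $n>n_0$;
\item[(ii)] $|q_l+al|_r\le\kappa l^2r^k$ and $|q_l(\Lambda-P)|_r\le\kappa lr^k$, if
$lr^k\le1/2$;
\item[(iii)] $|\NN(t,u(t))|_r\le\kappa(r+|u|_r^2)$, if $r\le\delta_0$ and $|u|_r\le\delta_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For large $n$ the blocks~\eqref{blocks} have uniformly bounded inverses, and hence so does
$Q_n$. The second bound follows from $an\,Q_n^{-1}P=\Id-Q_n^{-1}Q$.

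(ii) On the circle $|\tau|=1/l$ we have $|1-a\tau+b\tau^2|^l\le e^{|a|+|b|}$. By Cauchy's
inequality, the coefficient of $\tau^j$ in $(1-a\tau+b\tau^2)^l$ has modulus at most
$e^{|a|+|b|}l^j$. Put $\tau=t^{N-1}$ and use $lr^{N-1}\le lr^k\le1/2$. Summing a geometric series
gives $|q_l|_r\le\kappa l$ and $|q_l+al|_r\le\kappa l^2r^k$. Finally, $|\Lambda-P|_r\le2r^k$.

(iii) The Taylor series of $\NN$ converges absolutely near the origin, and each of its monomials
contains $t$ or has degree at least two in $\xi$. Apply submultiplicativity term by term.
\end{proof}

\begin{proposition}\label{prop:gevrey}
The series $\hat K$ of any formal solution is $\gamma$-Gevrey.
\end{proposition}

\begin{proof}
Let
\[
\xi_n(t)=\sum_{l=2}^nK_lt^{l-1},\qquad \sigma_n=|\xi_n|_r,\qquad \sigma_1=0 .
\]
We claim that there is $\kappa_0\ge1$, independent of $n\geq 2$ and $r$, such that
\begin{equation}\label{key}
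\sigma_n\le\kappa_0\big(r+\sigma_{n-1}^2+nr^k\sigma_{n-1}\big)
\end{equation}
whenever $r\le\delta_0$, $\sigma_{n-1}\le\delta_0$ and $nr^k\le1/2$.

The terms of $\sigma_n$ with index at most $n_0$ add up to at most $\kappa r$. For $n_0<j\le n$
we use~\eqref{rec} at order $j$, where $\xi$ can be replaced by $\xi_{n-1}$. By~\eqref{QV},
Lemma~\ref{lem:bounds}(i) and $1/j<1/l$,
\begin{align*}
\|K_j\|\le{}&\kappa\big\|[\NN(t,\xi_{n-1})]_{j-1}\big\|\\
&+\kappa\sum_{l=2}^{j-1}\Big(\frac1l\,\big|[q_l+al]_{j-l}\big|
+\big\|[q_l(\Lambda-P)]_{j-l}\big\|\Big)\|K_l\| .
\end{align*}
Multiplying by $r^{j-1}=r^{j-l}r^{l-1}$ and summing over $j$, we obtain
\[
\sigma_n\le\kappa r+\kappa\,|\NN(t,\xi_{n-1})|_r
+\kappa\sum_{l=2}^{n-1}\Big(\frac1l\,|q_l+al|_r+|q_l(\Lambda-P)|_r\Big)\|K_l\|r^{l-1}.
\]
Parts (ii) and (iii) of Lemma~\ref{lem:bounds} now give~\eqref{key}.

Set $\delta=\min\{\delta_0,1/(3\kappa_0)\}$ and $\e=\delta/(3\kappa_0)$. Fix $n\ge2$ and take
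$r=\e n^{-\gamma}$, so that $r\le\e$ and $jr^k\le\e^k\le\e$ for all $j\le n$. If $j\le n$ and
$\sigma_{j-1}\le\delta$, then~\eqref{key} gives
\[
\sigma_j\le\kappa_0(\e+\delta^2+\e\delta)\le\delta .
\]
By induction $\sigma_n\le\delta\le1$. Since $n^n\le e^nn!$, we conclude that
\[
\|K_n\|\le r^{1-n}\le(n^\gamma/\e)^n\le(e^\gamma/\e)^n\,n!^\gamma . \qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:formal}.

\section{A solution of the invariance equation}\label{sec:existence}

We now prove Theorem~\ref{thm:true}. Under its hypotheses $\hat K$ is $\gamma$-Gevrey, by
Proposition~\ref{prop:gevrey}. If $M<N$ let $\theta=\pi/2$, and if $M\ge N$ fix $\theta$ with
$(N-1)\beta/2<\theta<\pi/2$. In both cases
\[
\beta<2\alpha\theta<\gamma\pi .
\]
We work in the variable $w$ defined, with principal branches, by
\[
t=\big((N-1)aw\big)^{-\alpha},\qquad w\in\Omega=\{w\in\C:\ |\arg(w-\omega)|<\theta\},
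\]
where $\omega>0$ will be large. Functions of $t$ are regarded as functions of $w$ when
convenient. On $\Omega$ we have $|w|>\omega$ and $|\arg t|<\alpha\theta$, and the image of
$\Omega$ contains $S(\beta,\rho)$ if $\rho$ is small. Moreover, $|t|^{-k}$ is a constant multiple
of $|w|^{1-s}$, where
\[
s=0\quad\text{if }M\ge N,\qquad s=\frac{M-1}{N-1}\in(0,1)\quad\text{if }M<N .
\]

In this variable $R$ becomes
\[
\tilde R(w)=w\,(1-at^{N-1}+bt^{2N-2})^{1-N}=w+1+\OO(1/w).
\]
For $w\in\Omega$, the disc with center $w+1$ and radius $\sin\theta$ lies in $\Omega$. Hence, for
large $\omega$, $\tilde R(\Omega)\subset\Omega$, and Cauchy's inequality gives
\begin{equation}\label{shift}
\|u(\tilde R(w))-u(w+1)\|\le\kappa|w|^{-1}\sup_\Omega\|u\|
\end{equation}
for every bounded holomorphic function $u$ on $\Omega$. The formula for $\tilde R$ also shows that
$R$ maps $S(\beta,\rho)$ into itself when $\rho$ is small.

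\subsection{An approximate solution}

The Borel--Ritt theorem for Gevrey series~\cite[Section~2.2]{Bal94} states that, given a
$\gamma$-Gevrey series and a sector of opening less than $\gamma\pi$, some holomorphic function
on the sector is $\gamma$-Gevrey asymptotic to the series. We apply it to $\hat K$, with an
opening between $2\alpha\theta$ and $\gamma\pi$, and call the function $K_e$. Replacing $K_e(t)$
by $\frac12\big(K_e(t)+\overline{K_e(\bar t)}\big)$, we may assume that it is real on the real
axis. For large $\omega$ it satisfies~\eqref{asym} on $\Omega$, with $c_1,c_2$ independent of
$\omega$. We enlarge these constants so that also $\|K_n\|\le c_1c_2^n\,n!^\gamma$.

\begin{lemma}\label{lem:flat}
There is $\eta>0$, independent of $\omega$, such that $E=F\circ K_e-K_e\circ R$ satisfies
$\|E\|\le\kappa\exp(-2\eta|w|^{1-s})$ on $\Omega$.
\end{lemma}

\begin{proof}
Fix a small $\e>0$ and let $r=\e n^{-\gamma}$. For $|t|\le r$ we have $|R(t)|\le2|t|$, and for
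$|t|\le2r$ we have $\|K_{<n}(t)\|\le c_1\sum_{j\ge1}(2c_2\e)^j$, which is small. Thus
$E_n=F\circ K_{<n}-K_{<n}\circ R$ is holomorphic and bounded on $|t|\le r$, uniformly in $n$.
Since $E_n=\OO(t^n)$, the Schwarz lemma gives $\|E_n(t)\|\le\kappa(|t|/r)^n$. If moreover
$w\in\Omega$, then~\eqref{asym} bounds $K_e-K_{<n}$ by $c_1(|t|/r)^n$, both at $t$ and at $R(t)$,
because $2c_2\e\le1$. As $F$ is Lipschitz, $\|E(t)\|\le\kappa(|t|/r)^n$. The choice
$n=\lfloor(\e/(e|t|))^k\rfloor$ makes $|t|/r\le1/e$ and yields $\|E(t)\|\le\kappa e^{-n}$, which
is the claim.
\end{proof}

\subsection{The equation for the correction}

Let $\XX$ be the real Banach space of bounded holomorphic maps $\Omega\to\C^{1+d+d'}$ that are
real on the real axis, with the supremum norm. We look for
\[
K=K_e+Wu,\qquad W(w)=\exp(-\eta w^{1-s}),\qquad u\in\XX,\quad\|u\|\le1 .
\]
Since $(1-s)\theta<\pi/2$, there is $\eta'>0$ such that
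\begin{equation}\label{W}
\exp(-\eta|w|^{1-s})\le|W(w)|\le\exp(-\eta'|t|^{-k}),\qquad w\in\Omega .
\end{equation}
Equation~\eqref{inv} takes the form
\begin{equation}\label{equ}
u(\tilde R(w))=\HH(w,u(w)),\qquad
\HH(w,p)=\frac{F\big(K_e+W(w)p\big)-K_e\circ R}{W(\tilde R(w))}.
\end{equation}
Observe that
\[
\frac{W(w)}{W(\tilde R(w))}=\exp\big((1-s)\eta w^{-s}(1+\OO(1/w))\big).
\]
By Lemma~\ref{lem:flat} and~\eqref{W}, $\HH(w,0)=E/W(\tilde R(w))$ is exponentially small. For
$\|p\|\le1$, the derivative $D_p\HH$ is the above quotient times the value of $DF$ at a point of
the form $te_1+\OO(t^2)$. We deduce that
\begin{equation}\label{DH}
D_p\HH(w,p)=A(w)+\Gamma(w)\,o(1)\qquad\text{as }w\to\infty,
\end{equation}
uniformly for $\|p\|\le1$, with $A$ and $\Gamma$ defined as follows.

If $M\ge N$, we simply take $A=e^\eta DF(0)$ and $\Gamma=\Id$.

If $M<N$, then $t^{M-1}=\lambda w^{-s}$ with $\lambda=((N-1)a)^{-s}>0$. At the point
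$te_1+\OO(t^2)$, formula~\eqref{system} and $N-1\ge M$ give
\begin{align*}
DF^x&=(1,\ 0,\ 0)+\OO(t^M),\\
DF^y&=(0,\ \Id+t^{M-1}B_1,\ t^{M-1}B_2)+\OO(t^M),\\
DF^z&=(0,\ 0,\ C)+\OO(t).
\end{align*}
We group $x$ with $y$ and set
\[
B=(1-s)\eta\,\Id_{1+d}+\lambda\begin{pmatrix}0&0\\0&B_1\end{pmatrix},\qquad
B'=\lambda\begin{pmatrix}0\\B_2\end{pmatrix},\qquad
Y(w)=\exp\Big(\frac{w^{1-s}}{1-s}B\Big).
\]
Since $Y(w+1)Y(w)^{-1}=\Id+w^{-s}B+o(w^{-s})$, formula~\eqref{DH} holds with
\[
A(w)=\begin{pmatrix}Y(w+1)Y(w)^{-1}&w^{-s}B'\\0&C\end{pmatrix},\qquad
\Gamma(w)=\begin{pmatrix}w^{-s}\Id_{1+d}&0\\0&\Id_{d'}\end{pmatrix}.
\]
Thanks to the weight $W$, all the eigenvalues of $B$ have positive real part, including the one
in the $x$ direction.

\subsection{The linear equation}

\begin{lemma}\label{lem:linear}
For large $\omega$ there is a linear operator $\mathcal S:\XX\to\XX$, with
$\|\mathcal S\|\le\kappa$, such that $u=\mathcal Sf$ satisfies
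\[
u(w+1)-A(w)u(w)=\Gamma(w)f(w),\qquad w\in\Omega .
\]
\end{lemma}

\begin{proof}
It is enough to find a holomorphic solution, linear in $f$ and bounded by $\kappa\|f\|$, because
$\frac12\big(u(w)+\overline{u(\bar w)}\big)$ is then a solution in $\XX$.

If $M\ge N$, the matrix $A$ is constant and its spectrum lies outside the closed unit disc, so we
can take
\[
u(w)=-\sum_{j\ge0}A^{-j-1}f(w+j).
\]

Let $M<N$, so that $\Omega$ is the half plane $\Re w>\omega$. The same series, with $C$ in place
of $A$, gives $u^z$. We rename $f^{x,y}+B'u^z$ as $f$ and write $u^{x,y}=YG$. It remains to solve
\begin{equation}\label{diff}
G(w+1)-G(w)=\phi(w),\qquad \phi(w)=w^{-s}Y(w+1)^{-1}f(w),
\end{equation}
with $\|YG\|\le\kappa\|f\|$. If $\omega^s\ge\|B\|$, then for $w\in\Omega$ and $\Re\zeta\ge0$,
\begin{equation}\label{Y}
\|Y(w)Y(w+\zeta)^{-1}\|=\Big\|\exp\Big(-B\int_w^{w+\zeta}\nu^{-s}\,d\nu\Big)\Big\|\le e^{|\zeta|}.
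\end{equation}
In particular, $\|Y(w)\phi(w)\|\le e|w|^{-s}\|f\|$.

We first find a primitive $\Phi$ of $\phi$ with $\|Y\Phi\|\le\kappa\|f\|$. Working in each
generalized eigenspace separately, we may assume that $B$ has a single eigenvalue $\mu$. Since
$\Re\mu>0$, the ray $\nu=w+\bar\mu\tau$, $\tau\ge0$, stays in $\Omega$. We integrate along it:
\[
\Phi(w)=-\int_w^{w+\bar\mu\infty}\phi(\nu)\,d\nu .
\]
Let $v=(\nu^{1-s}-w^{1-s})/(1-s)$, and let $\ell$ be the arc length of the path described by $v$,
so that $d\ell=|\nu^{-s}d\nu|$ and $|v|\le\ell$. The argument of
$\mu\,dv/d\tau=|\mu|^2\nu^{-s}$ is at most $s\pi/2$ in absolute value. Hence
$\Re(\mu v)\ge\ell|\mu|\cos(s\pi/2)$. As $Y(w)Y(\nu)^{-1}=e^{-Bv}$ and $B-\mu\,\Id$ is nilpotent,
\[
\|Y(w)\Phi(w)\|\le\kappa\|f\|\int_0^\infty(1+\ell)^d\,e^{-\ell|\mu|\cos(s\pi/2)}\,d\ell
\le\kappa\|f\| .
\]
The same bound on the integrand shows that the integral converges locally uniformly in $w$ and
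that $\phi$ tends to zero along the ray. Thus $\Phi$ is holomorphic and $\Phi'=\phi$.

Next we pass from the primitive to a sum by N\"orlund's integral
\[
J(w)=\frac1{2\pi i}\int_{1/2-i\infty}^{1/2+i\infty}\Phi(w+\zeta)
\Big(\frac{\pi}{\sin\pi\zeta}\Big)^2d\zeta .
\]
By~\eqref{Y}, $\|Y(w)\Phi(w+\zeta)\|\le\kappa e^{|\zeta|}\|f\|$ for $\Re\zeta\ge0$, while the
kernel decays like $e^{-2\pi|\operatorname{Im}\zeta|}$. So $J$ is holomorphic on $\Omega$ and
$\|YJ\|\le\kappa\|f\|$. By periodicity of the kernel, $J(w+1)$ is the integral of the same
function along $\Re\zeta=3/2$. The only pole between the two lines is $\zeta=1$, where the kernel
is $(\zeta-1)^{-2}+\OO(1)$. Therefore
\[
J(w+1)-J(w)=\Phi'(w+1)=\phi(w+1).
\]
The function $G=J-\phi$ solves~\eqref{diff} and satisfies $\|YG\|\le\kappa\|f\|$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:true}}

Equation~\eqref{equ} can be written as $u(w+1)-Au=\Gamma\,\GG(u)$, where
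\[
\GG(u)(w)=\Gamma(w)^{-1}\big[\HH(w,u(w))-A(w)u(w)+u(w+1)-u(\tilde R(w))\big].
\]
We have $\|\Gamma(w)^{-1}\|\le|w|^s$ with $s<1$, and $\HH(w,0)$ is exponentially small. Together
with~\eqref{shift} and~\eqref{DH}, this shows that $\GG$ maps the closed unit ball of $\XX$ into
$\XX$, and that both $\|\GG(0)\|$ and the Lipschitz constant of $\GG$ tend to zero as
$\omega\to\infty$. For large $\omega$, the map $\mathcal S\circ\GG$ is therefore a contraction of
this ball into itself. Its fixed point $u$ solves~\eqref{equ}, so $K=K_e+Wu$ solves~\eqref{inv}
on the image of $\Omega$, which contains $S(\beta,\rho)$.

By~\eqref{W} and the inequality $e^{-\gamma X}\le(n!/X^n)^\gamma$, applied with
$X=\eta'|t|^{-k}/\gamma$,
\[
\|K(t)-K_e(t)\|\le\exp(-\eta'|t|^{-k})\le(\gamma/\eta')^{\gamma n}\,n!^\gamma|t|^n,\qquad n\ge1 .
\]
Hence $K$ inherits~\eqref{asym} from $K_e$. Finally, for small $t>0$, Cauchy's inequality
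applied to $K-K_{<j+1}$ on the disc with center $t$ and radius $\frac t2\sin(\beta/2)$ shows that
$K^{(j)}(t)\to j!\,K_j$ as $t\to0^+$. So $K$ extends to a $C^\infty$ function on $[0,\rho)$.
\qed

\end{document}
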